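\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb{T}^d}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}
\title[Large deviations for sub-Coulomb gases]{The Skeleton Equation with Supercritical Riesz Drift and Large Deviations for Sub-Coulomb Gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the controlled McKean--Vlasov equation on $\T$ with a repulsive Riesz potential $|x|^{-s}$, $0<s<d-2$, and a square integrable control. For $s\le2$ we show that every solution with finite dissipation is a limit of bounded solutions of asymptotically no greater cost. It follows that Brownian particles with this interaction, without cut-off, satisfy the full Dawson--G\"artner large deviation principle. The lower bound was previously known, by work of Hess-Childs, only for paths with extra Sobolev regularity. Our result covers all these exponents in dimensions three and four. As in work of Wu and Zhang, our bound on the nonlocal term of the skeleton equation involves the Fisher information. Here the bound loses two logarithms, which we absorb by a truncation in time. We also obtain the energy equality for the skeleton equation.
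\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is the controlled McKean--Vlasov equation
\begin{equation}\label{skel}
\partial_t\rho=\sigma\Delta\rho-\nabla\cdot(\rho\,V*\rho)-\nabla\cdot(\rho b),\qquad \rho|_{t=0}=\rho_0,
\end{equation}
on $[0,T]\times\T$. Here $\sigma,T>0$ are fixed, $V=-\nabla G$, and $G(x)\sim|x|^{-s}$ is the periodic Riesz potential. Of the control we only assume
\[
\|b\|_\rho^2:=\int_0^T\!\!\int_{\T}|b_t|^2\,d\rho_t\,dt<\infty .
\]
With $g=\sqrt\rho\,b$, the last term of \eqref{skel} takes the square root form of \cite{FG23,WZ22}. Equation \eqref{skel} is the skeleton equation of the particle system
\begin{equation}\label{ips}
dX_i=\frac1N\sum_{j\ne i}V(X_i-X_j)\,dt+\sqrt{2\sigma}\,dB_i,\qquad \mu^N_t=\frac1N\sum_{i=1}^N\delta_{X_i(t)},
\end{equation}
where the $B_i$ are independent Brownian motions. The theory of Dawson and G\"artner \cite{DG87} predicts a large deviation principle for $\mu^N$ on $\cC=C([0,T];\cP(\T))$ with rate function
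\begin{equation}\label{rate}
I(\rho)=\frac1{4\sigma}\inf\big\{\|b\|_\rho^2:\ (\rho,b)\text{ is a weak solution of \eqref{skel}}\big\},\qquad\inf\emptyset=\infty .
\end{equation}
Weak solutions are required to have finite energy dissipation (Definition \ref{def-weak}).

The hard part is the lower bound. A change of measure gives it for regular paths, and one must then approximate an arbitrary path of finite cost by regular ones. Wu and Zhang \cite{WZ22} proved stability of the skeleton equation for kernels in the Ladyzhenskaya--Prodi--Serrin (LPS) class, and suggested using it for this step. A force of size $|x|^{-s-1}$ is in that class only if $s<0$. The logarithmic potential, $s=0$, is critical, and every $s>0$ is supercritical.

Hess-Childs \cite{HC23} studied \eqref{ips} in the sub-Coulomb range $0\le s<d-2$, and obtained a full large deviation principle for $s=0$. For $s>0$ he proved an upper bound, but a lower bound only for paths satisfying
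\begin{equation}\label{classA}
\int_0^T\big\||\nabla|^{\frac{1+s-d}2}\rho_t\big\|^3_{L^{6d/(3d-s-1)}(\T)}\,dt<\infty .
\end{equation}
We remove this restriction under the following assumptions.
\begin{description}
\item[Assumption (A1)] $d\ge3$, $0<s<d-2$ and $s\le2$.
\item[Assumption (A2)] $\rho_0$ is a bounded probability density. The initial positions are deterministic and pairwise distinct, and $\iint_{x\ne y}G(x-y)\,d(\mu_0^N-\rho_0)^{\otimes2}\to0$.
\end{description}
Assumption (A2) is that of \cite{HC23}. For $d=3$ and $d=4$ the condition $s\le2$ is automatic. Our result on the skeleton equation is the following.

\begin{theorem}[cf.\ Propositions \ref{prp-trunc} and \ref{prp-moll}]\label{thm-approx}
Assume (A1), and let $\rho_0$ be a bounded probability density. For every weak solution $(\rho,b)$ of \eqref{skel} there are weak solutions $(\rho^k,b^k)$ with $\rho^k\in L^\infty([0,T]\times\T)$ such that
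\[
\rho^k\to\rho\ \text{ in }\cC,\qquad\limsup_{k\to\infty}\|b^k\|_{\rho^k}\le\|b\|_\rho .
\]
\end{theorem}

It leads to our main result.

\begin{theorem}[cf.\ Theorem \ref{thm-ldp}]\label{thm-main}
Assume (A1) and (A2). Then $\mu^N$ satisfies the large deviation principle on $\cC$ with speed $N$ and good rate function \eqref{rate}.
\end{theorem}

This settles the sub-Coulomb problem in dimensions three and four. For $d\ge5$ the range $2<s<d-2$ is not settled here. Remark \ref{rem-final} records what our proof gives in that range. The truncation behind Theorem \ref{thm-approx} also shows that the energy balance has no anomalous term.

\begin{theorem}[cf.\ Section \ref{sec-energy}]\label{thm-energy}
Under the assumptions of Theorem \ref{thm-approx}, set $E(\mu)=\iint G(x-y)\,d\mu^{\otimes2}$. Every weak solution satisfies, for almost every $t$,
\[
E(\rho_t)-E(\rho_0)=2\sigma\int_0^t\!\!\iint\Delta G(x-y)\,d\rho_r^{\otimes2}\,dr-2\int_0^t\!\!\int(V*\rho_r+b_r)\cdot V*\rho_r\,d\rho_r\,dr .
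\]
\end{theorem}

\subsection{Applications}
\textbf{(1) Mean-field control.} For bounded continuous $F:\cC\to\R$, Theorem \ref{thm-main} and Varadhan's lemma give
\[
-\frac1N\log\E\,e^{-NF(\mu^N)}\longrightarrow\inf_{(\rho,b)}\Big\{F(\rho)+\frac1{4\sigma}\|b\|^2_\rho\Big\}.
\]
No convexity or smallness of $F$ is needed. By Theorem \ref{thm-approx}, the infimum over weak solutions equals the infimum over bounded ones, so there is no Lavrentiev gap between the two classes.

\textbf{(2) Energy equality.} For the fluctuating Navier--Stokes equations, Gess, Heydecker and Wu \cite{GHW23} related the validity of the lower bound to the energy equality for the skeleton equation. For the Riesz gas, Theorems \ref{thm-main} and \ref{thm-energy} give both on every path of finite rate.

\subsection{Key ideas and technical comments}
\textbf{(1) The nonlocal term and the Fisher information.} As in \cite{WZ22}, an $L^2$ control rules out $L^p$ estimates, but it leaves the Fisher information $\cF(\rho_t)$ integrable in time, and this can be used to dominate the nonlocal term. For LPS kernels, $D(\rho)=\int|V*\rho|^2d\rho$ is bounded by $\cF(\rho)$ plus an integrable function of time. In our case, Hardy's inequality only gives
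\[
D(\rho)\lesssim Z(\rho)\,(1+\cF(\rho)),\qquad Z(\rho)=\iint|x-y|^{-s-2}\,d\rho^{\otimes2},
\]
and the right side is a product of two functions that are merely integrable in time. The energy estimate does make $D$ itself integrable. However, $D$ involves cancellations that mollification might destroy.

\textbf{(2) Reduction of the loss to logarithms.} We work with the Wolff energy $\cW$, which dominates $D$ and behaves well under mollification and displacement interpolation. Proposition \ref{prp-wolff} states that
\begin{equation}\label{key}
\cW\lesssim(Z+D)\log^2(e+\cF).
\end{equation}
The cubic form $D$ can be symmetrized as in Melnikov's work \cite{Mel95}, but for $s>0$ the symmetrized kernel changes sign (see \cite{Far99}). We add a cubic form that vanishes identically and pass to logarithmic polar coordinates, where the Fourier multipliers are nonnegative. This computation is modelled on Weiss's monotonicity formula \cite{Wei99}. It bounds the variation of the density of $\rho$ across scales. The Fisher information then bounds the number of scales that matter.

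\textbf{(3) Truncation in time.} Let $O_M$ be the set of times at which a maximal function of the speed and of the square root of the dissipation exceeds $M$. On each component of $O_M$ we replace the path by a smoothed Wasserstein geodesic, in the manner of the Lipschitz truncation of Acerbi and Fusco \cite{AF84}. By \eqref{key} this costs $M^2(\log M)^2|O_M|$, which is too much. If we run the geodesic $\log M$ times faster and then wait, the cost falls to $M^2(\log M)|O_M|$. This tends to zero along a subsequence, because $\sum1/k$ diverges. Time changes were used to exclude Lavrentiev gaps by Alberti and Serra Cassano \cite{AS94}. Unlike in \cite{WZ22}, uniqueness for the skeleton equation is neither proved nor needed.

\subsection{Comments on the literature}
For regular interactions we refer to \cite{DG87,BDF12}, and for subcritical singular ones to \cite{HHMT24}. At the logarithmic level, Fontbona \cite{Fon04} obtained a partial lower bound on the line, and Chen and Ge \cite{CG22} treated point vortices. The closest work is \cite{HC23}. We use its upper bound and its lower bound for bounded paths, and our final mollification follows it.On the SPDE side, Fehrman and Gess \cite{FG23} developed the analysis of skeleton equations with square root drift, including its use for extending lower bounds. The LPS theory of \cite{WZ22} was carried to critical planar kernels in \cite{JSW26,Ji26}.

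The quantity $D(\rho)$ is the squared $L^2(\rho)$ norm of a Riesz transform of dimension $s+1$. The upper bound by the Wolff energy is known \cite{MPV05,ENV10}. Lower bounds without logarithmic loss are proved in \cite{JNRT20} for $d-2<s<d-1$ and, with a modified energy, in \cite{DT24} for $s=d-2$. Both rest on a maximum principle that is unavailable in our range; see \cite{EN17}.

\subsection{Structure of the paper}
Section \ref{sec-pre} collects notation and basic estimates. Section \ref{sec-pde} proves Theorem \ref{thm-approx}. Section \ref{sec-ld} recalls what we need from \cite{HC23} and states the large deviation principle, which is proved in Section \ref{sec-proof}. Section \ref{sec-energy} contains the energy equality.

\section{Preliminaries}\label{sec-pre}
\subsection{Notations}
Throughout, $d\ge3$, $0<s<d-2$ and $n=s+1$, and $\rho_0$ is a bounded probability density. We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $d,s,\sigma$. On $\T=\R^d/\mathbb Z^d$, $|x|$ is the distance to $0$ and $P_h=e^{h\Delta}$. The Wasserstein distances are $W_1,W_2$, and $\cC$ carries the metric $\sup_tW_1$.

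The potential $G$ is the mean zero solution of $(-\Delta)^{(d-s)/2}G=c_{d,s}(\delta_0-1)$. It is even and smooth away from $0$, and $c_{d,s}$ is chosen so that $G-|x|^{-s}$ is smooth in $B(0,1/4)$; see \cite[Section 1.2]{HC23}. Thus $V$ is odd and
\begin{equation}\label{kernel}
|V|\lesssim|x|^{-n},\qquad|\nabla V|\lesssim|x|^{-n-1},\qquad-\Delta G=s(d-2-s)|x|^{-s-2}+O(1).
\end{equation}
We also use the elementary bounds
\begin{equation}\label{heat}
P_h(|\cdot|^{-a})\lesssim|\cdot|^{-a},\qquad a\in\{s,s+2\},\quad h>0 .
\end{equation}

For $\mu\in\cP(\T)$, the Fisher information $\cF(\mu)=4\int|\nabla\sqrt\mu|^2\in[0,\infty]$ is lower semicontinuous and does not increase under $P_h$. Set
\[
Z(\mu)=\iint|x-y|^{-s-2}\,d\mu^{\otimes2},\qquad D(\mu)=\int|V*\mu|^2d\mu .
\]
If $Z(\mu)<\infty$, then $\mu$ has no atoms and $|V|*\mu\in L^1(\mu)$, so $D(\mu)$ is defined. Otherwise we put $D(\mu)=\infty$. We write $Z^\circ,D^\circ$ for the same expressions with the diagonal $x=y$ omitted. Finally, the Wolff energy is
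\[
\cW_\delta(\mu)=\int_{\T}\int_0^\delta\Big(\frac{\mu(B(x,r))}{r^n}\Big)^2\frac{dr}r\,d\mu(x),\qquad\cW=\cW_\infty .
\]
Note that $Z\gtrsim1$ and $\cW\gtrsim1$. Since $n<d$ and $s+2<d$, the quantities $Z,D,\cW$ are bounded in terms of $\|\mu\|_\infty$.

\subsection{A priori estimates}
\begin{lemma}\label{lem-lsc}
If $\mu_k\to\mu$ weakly and $\mu_k^{\otimes2}(\{x=y\})\to0$, then
\[
(Z+D)(\mu)\le\liminf_k\,(Z^\circ+D^\circ)(\mu_k).
\]
In particular, $Z+D$ is lower semicontinuous.
\end{lemma}
\begin{proof}
We may assume that $Z^\circ(\mu_k)$ is bounded. Truncating the kernel gives $Z(\mu)\le\liminf Z^\circ(\mu_k)$. For a smooth vector field $\phi$, oddness of $V$ gives
\[
D^\circ(\mu_k)\ge\iint_{x\ne y}(\phi(x)-\phi(y))\cdot V(x-y)\,d\mu_k^{\otimes2}-\int|\phi|^2d\mu_k .
\]
The first integrand is continuous off the diagonal, and the region $0<|x-y|<\delta$ contributes at most $C_\phi\delta^2Z^\circ(\mu_k)$. So the right side converges to $\int(2\phi\cdot V*\mu-|\phi|^2)\,d\mu$. The supremum of this over $\phi$ is $D(\mu)$.
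\end{proof}

\begin{lemma}\label{lem-conv}
Let $Z(\mu)<\infty$ and $h>0$.
\begin{enumerate}
\item[(i)] $\cW_\delta(P_h\mu)\lesssim\cW_{4\delta}(\mu)$ for $\delta\in(0,\infty]$, and $Z(P_h\mu)\lesssim Z(\mu)$.
\item[(ii)] $D(\mu)\lesssim\cW(\mu)$.
\item[(iii)] Let $X$ have law $\mu$, and let $Y=X+\sqrt{2h}\,\mathcal N$ with $\mathcal N$ an independent standard Gaussian. For $\delta\in(0,1/4)$,
\[
\E\,|(V*P_h\mu)(Y)-(V*\mu)(X)|^2\lesssim\cW_{8\delta}(\mu)+C_\delta h ,
\]
where $C_\delta$ does not depend on $\mu$ or $h$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $|B_r|$ be the volume of a ball in $\T$. By Fubini's theorem,
\[
\int\mu(B(x,r))^3dx\le|B_r|\int\mu(B(x,2r))^2d\mu,\qquad|B_r|\int\mu(B(x,r))^2d\mu\le\int\mu(B(x,2r))^3dx .
\]
By Jensen's inequality, $\int\mu(B(x,r))^3dx$ does not increase under $P_h$. This proves the first claim. The second follows from \eqref{heat}.

(ii) Let $V_\delta=V\chi(|x|/\delta)$, where $\chi$ is smooth, equals $1$ on $[0,\frac12]$ and vanishes on $[1,\infty)$. We claim that
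\begin{equation}\label{near}
\int|V_\delta*\mu|^2d\mu\lesssim\cW_{2\delta}(\mu).
\end{equation}
By Fatou's lemma it suffices to treat the bounded odd kernels $U=V_\delta-V_{\delta'}$, $\delta'<\delta$, which satisfy the first two bounds in \eqref{kernel} uniformly. We have $3\int|U*\mu|^2d\mu=\int p\,d\mu^{\otimes3}$ with the symmetric kernel
\[
p(x,y,z)=U(x-y)\cdot\big(U(x-z)-U(y-z)\big)+U(z-x)\cdot U(z-y).
\]
If $|x-y|\le|x-z|\le|y-z|$, then $|p|\lesssim|x-y|^{-s}|x-z|^{-s-2}\mathbf 1_{|x-z|<\delta}$. Put $r_j=2^{-j}\delta$ and $\theta_j=r_j^{-n}\mu(B(x,r_j))$. The integral of $|p|$ in $y,z$ over this region is at most a constant times
\[
\sum_{j\ge k\ge0}2^{k-j}\theta_j\theta_k\lesssim\sum_{j\ge0}\theta_j^2 .
\]
Integration in $x$ gives \eqref{near}. Taking $\delta=1/8$ gives (ii), since $V-V_\delta$ is bounded.

(iii) Split $V=V_\delta+(V-V_\delta)$. For the first part, apply \eqref{near} to $\mu$ and to $P_h\mu$, which is the law of $Y$, and use (i). The second part is a Lipschitz kernel and contributes $C_\delta h$.
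\end{proof}

The next lemma joins two measures using McCann's interpolation \cite{McC97}.

\begin{lemma}\label{lem-connect}
Let $\mu_0,\mu_1\in\cP(\T)$, $\cF(\mu_1)<\infty$ and $\tau>0$. There is a continuous curve $(\nu_t)_{t\in[0,\tau]}$ from $\mu_0$ to $\mu_1$ solving $\partial_t\nu=\sigma\Delta\nu-\nabla\cdot(\nu\beta)$, such that for all $t$
\begin{gather*}
\int|\beta_t|^2d\nu_t\lesssim\tau^{-2}W_2(\mu_0,\mu_1)^2+\cF(\mu_1),\\
Z(\nu_t)\lesssim Z(\mu_0)+Z(\mu_1),\qquad\cW(\nu_t)\lesssim\cW(\mu_0)+\cW(\mu_1).
\end{gather*}
\end{lemma}
\begin{proof}
Let $(X_0,X_1)$ be an optimal coupling, and write $X_1=X_0+H$ with $H\in\R^d$ of minimal length. Let $\mu_\lambda$ be the law of $X_\lambda=X_0+\lambda H$. Primes denote independent copies.

Fix $\lambda\in[0,1]$. Choose lifts $x,x'\in\R^d$ of $X_0,X_0'$ such that the Euclidean distance between $x+\lambda H$ and $x'+\lambda H'$ equals $|X_\lambda-X'_\lambda|$. Put $y=x+H$ and $y'=x'+H'$. Cyclical monotonicity gives, almost surely,
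\[
|x-y|^2+|x'-y'|^2\le|x-y'|^2+|x'-y|^2,
\]
that is, $(x-x')\cdot(y-y')\ge0$. Therefore
\[
|X_\lambda-X_\lambda'|\ge\max\{(1-\lambda)|X_0-X_0'|,\ \lambda|X_1-X_1'|\}.
\]
Now $Z(\mu_\lambda)=\E|X_\lambda-X'_\lambda|^{-s-2}$ and $2n\cW(\mu_\lambda)=\E\max\{|X_\lambda-X'_\lambda|,|X_\lambda-X''_\lambda|\}^{-2n}$. Comparing with $\mu_0$ if $\lambda\le\frac12$, and with $\mu_1$ otherwise, we obtain the last two bounds for $\mu_\lambda$. By Lemma \ref{lem-conv}(i) they also hold for
\[
\nu_t=P_{\sigma t}\,\mu_{2t/\tau}\quad(t\le\tau/2),\qquad\nu_t=P_{\sigma(\tau-t)}\,\mu_1\quad(t\ge\tau/2).
\]
On the first half, $\nu_t$ is the law of $Y_t=X_0+\frac{2t}\tau H+\sqrt{2\sigma}B_t$, with $B$ an independent Brownian motion, and we take $\beta_t(Y_t)=\frac2\tau\E[H\mid Y_t]$. On the second half we take $\beta_t=2\sigma\nabla\log\nu_t$. Then $\int|\beta_t|^2d\nu_t$ is at most $4\tau^{-2}W_2(\mu_0,\mu_1)^2$ and $4\sigma^2\cF(\mu_1)$, respectively.
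\end{proof}

\section{Analysis of the McKean--Vlasov PDE}\label{sec-pde}
\subsection{Definition of weak solution}
\begin{definition}\label{def-weak}
A pair $(\rho,b)$ with $\rho\in\cC$ and $\|b\|_\rho<\infty$ is a weak solution of \eqref{skel} if it has the following properties.
\begin{enumerate}
\item Finite dissipation: $\int_0^T(Z+D)(\rho_t)\,dt<\infty$.
\item The equation: with $\beta=V*\rho+b$, for all $t\in[0,T]$ and $\phi\in C^\infty(\T)$,
\begin{equation}\label{weak}
\int\phi\,d\rho_t=\int\phi\,d\rho_0+\int_0^t\!\!\int(\sigma\Delta\phi+\beta_r\cdot\nabla\phi)\,d\rho_r\,dr .
\end{equation}
\end{enumerate}
\end{definition}
Lemma \ref{lem-exp} will show that the particle system enforces (1). Integrability of the Fisher information then follows.

\begin{lemma}\label{lem-fisher}
For every weak solution there is $L\in L^1(0,T)$ such that $(\cF+Z+D)(\rho_t)\le L(t)$ and
\[
W_2(\rho_{t_0},\rho_{t_1})\le\int_{t_0}^{t_1}\sqrt{L(t)}\,dt,\qquad0\le t_0\le t_1\le T .
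\]
\end{lemma}
\begin{proof}
By (1), $\|\beta\|_\rho<\infty$. The density $\rho^h=P_h\rho$ is smooth in space and positive. Jensen's inequality gives $\int|P_h(\rho_t\beta_t)|^2/\rho_t^h\le\int|\beta_t|^2d\rho_t$, and so
\[
\frac d{dt}\int\rho^h\log\rho^h=-\sigma\cF(\rho^h)+\int P_h(\rho\beta)\cdot\nabla\log\rho^h\le-\frac\sigma2\cF(\rho^h)+\frac1{2\sigma}\int|\beta|^2d\rho .
\]
The entropy is nonnegative, and initially at most $\log\|\rho_0\|_\infty$. Letting $h\to0$ gives $\int_0^T\cF(\rho_t)\,dt<\infty$. Hence $\partial_t\rho+\nabla\cdot(\rho v)=0$, where $v=\beta-\sigma\nabla\log\rho$ satisfies $\|v\|_\rho<\infty$. The $W_2$-speed of such a curve is at most $\|v_t\|_{L^2(\rho_t)}$ \cite[Theorem 8.3.1]{AGS08}. Take $L(t)=\int|v_t|^2d\rho_t+(\cF+Z+D)(\rho_t)$.
\end{proof}

\subsection{Control of the nonlocal term by the Fisher information}\label{sec-static}
This subsection has no time variable, and it is the only source of the restriction $s\le2$. We begin on $\R^d$, with $K(x)=x|x|^{-s-2}$. For a finite measure $\nu$ on $\R$, put $\widehat\nu(\xi)=\int e^{i\xi t}d\nu(t)$.

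\begin{lemma}\label{lem-positive}
Let $0<s\le2$, and let $\mu$ be a finite nonnegative measure on $\R^d$. Set $u=|\cdot|^{-s}*\mu$ and $w=|\cdot|^{-s-2}*\mu$, and suppose that $\int uw\,d\mu<\infty$. Let $\nu_z$ be the image of $|x-z|^{-n}\mu(dx)$ under $x\mapsto\log|x-z|$. Then
\[
\int\!\!\int_{-1}^1\xi^2|\widehat\nu_z(\xi)|^2\,d\xi\,d\mu(z)\lesssim\int|K*\mu|^2d\mu .
\]
\end{lemma}
\begin{proof}
For a kernel $k(x,y)$, write $\langle k\rangle=\iiint k(x-z,y-z)\,d\mu^{\otimes3}$. By the Cauchy--Schwarz inequality, $\nu_z(\R)^2\le u(z)w(z)$. Hence
\begin{equation}\label{abs}
\big\langle(|x||y|)^{-n}\big\rangle=\int(|K|*\mu)^2d\mu<\infty .
\end{equation}

\emph{Step 1. An identity.} Consider
\begin{gather*}
k_0=(K(x)-K(y))\cdot K(x-y),\\
k_1=\tfrac12\big(|x|^{-s-2}+|y|^{-s-2}\big)|x-y|^{-s},\qquad k_2=\tfrac12\big(|x|^{-s-2}|y|^{-s}+|x|^{-s}|y|^{-s-2}\big).
\end{gather*}
By Fubini's theorem, $\langle k_0\rangle=2\int|K*\mu|^2d\mu$ and $\langle k_1\rangle=\langle k_2\rangle=\int uw\,d\mu$. Introduce
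\[
\kappa=1+\frac s2\in(1,2],\qquad t=\log\frac{|x|}{|y|},\qquad c=\frac{x\cdot y}{|x||y|},\qquad\Lambda=2\cosh t-2c=\frac{|x-y|^2}{|x||y|}.
\]
We have
\[
(|x||y|)^{s/2}(K(x)-K(y))\cdot(x-y)=2\cosh((\kappa-1)t)-2c\cosh(\kappa t)=\Lambda\cosh(\kappa t)-2\sinh(\kappa t)\sinh t .
\]
It follows that
\begin{gather*}
(|x||y|)^nk_0=\cosh(\kappa t)\Lambda^{1-\kappa}-2\sinh(\kappa t)\sinh t\,\Lambda^{-\kappa},\\
(|x||y|)^nk_1=\cosh(\kappa t)\Lambda^{1-\kappa},\qquad(|x||y|)^nk_2=\cosh t .
\end{gather*}
Thus $(\kappa-1)k_0+k_1-k_2=(|x||y|)^{-n}\partial_t\Phi(t,c)$, where
\[
\Phi(t,c)=\sinh(\kappa t)(2\cosh t-2c)^{1-\kappa}-\sinh t .
\]
Consequently
\begin{equation}\label{identity}
s\int|K*\mu|^2d\mu=\big\langle(|x||y|)^{-n}\,\partial_t\Phi(t,c)\big\rangle .
\end{equation}

\emph{Step 2. The multipliers.} For $|c|<1$, the binomial series gives $\Phi(t,c)=\sum_{l\ge0}\alpha_lc^l\Phi_l(t)$, where
\[
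\alpha_l=2^l\frac{\Gamma(\kappa-1+l)}{\Gamma(\kappa-1)\,l!}\in(0,2^l],\qquad\Phi_l(t)=\frac{f_l(t)-f_l(-t)}2,\qquad f_l(t)=\frac{e^{\kappa t}}{(2\cosh t)^{\kappa-1+l}}-\mathbf 1_{l=0}\,e^t .
\]
Each $f_l'$ decays exponentially at $\pm\infty$, and $\|\Phi_l'\|_\infty\lesssim(1+l)2^{-l}$. We claim that the Fourier transform $m_l$ of the even function $\Phi_l'$ satisfies
\begin{equation}\label{mult}
m_l\ge0\ \text{ for all }l\ge0,\qquad m_2(\xi)\gtrsim\xi^2\ \text{ for }|\xi|\le1 .
\end{equation}

Let $\xi=2\eta>0$, $p=\kappa-1+l$, $a=(l-1)/2$ and $\zeta=a-i\eta$. For $l\ne1$, the substitution $r=e^{-2t}$ gives
\[
\int f_le^{i\xi t}dt=\frac12\int_0^\infty r^{\zeta-1}\big[(1+r)^{-p}-\mathbf 1_{l=0}\big]dr=\frac{\Gamma(\zeta)\Gamma(p-\zeta)}{2\Gamma(p)} .
\]
This is the beta integral if $l\ge2$, and it reduces to one after integration by parts if $l=0$. For $l=1$ the same substitution gives $\int f_1'e^{i\xi t}dt=\kappa\int_0^\infty r^\zeta(1+r)^{-\kappa-1}dr$. In all cases,
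\[
\int f_l'e^{i\xi t}dt=-i\eta\,\frac{\Gamma(a-i\eta)\Gamma(a+\kappa+i\eta)}{\Gamma(p)} .
\]
The real part of this number is $m_l(\xi)$. Therefore
\[
m_l(\xi)=\frac\eta{\Gamma(p)}\,|\Gamma(a+i\eta)\Gamma(a+\kappa+i\eta)|\,\sin\vartheta(\kappa),
\]
where
\[
\vartheta(\kappa)=\int_a^{a+\kappa}\operatorname{Im}\frac{\Gamma'}\Gamma(r+i\eta)\,dr=\int_a^{a+\kappa}\sum_{j\ge0}\frac\eta{(r+j)^2+\eta^2}\,dr .
\]
The function $\vartheta$ is increasing. Since $\kappa\le2$ and $a\ge-\frac12$,
\[
0<\vartheta(\kappa)\le\vartheta(2)=\arg(a+i\eta)+\arg(a+1+i\eta)\le\pi .
\]
Thus $m_l\ge0$. If $l=2$ and $\eta\le\frac12$, then $a=\frac12$ and $\eta\lesssim\vartheta(\kappa)\le\pi/2$. This proves \eqref{mult}.

\emph{Step 3. Conclusion.} By \eqref{mult}, $\Phi_l'(t)$ is a positive semidefinite kernel in $(x,y)$. So is $c^l$. So is $c^2-1/d$, which is the Gram kernel of the matrices $x\otimes x/|x|^2-\mathrm{Id}/d$. Products of such kernels are again positive semidefinite.

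For $0<q<1$ the series for $\partial_t\Phi(t,qc)$ converges uniformly, so by \eqref{abs} it can be integrated term by term. Discard all terms except the part $1/d$ of $c^2$ in the term $l=2$. This gives
\begin{equation}\label{abel}
\big\langle(|x||y|)^{-n}\partial_t\Phi(t,qc)\big\rangle\ge\frac{\alpha_2q^2}{2\pi d}\int\!\!\int_\R m_2(\xi)|\widehat\nu_z(\xi)|^2\,d\xi\,d\mu(z).
\end{equation}
We have $2\cosh t-2qc\ge\max\{\Lambda/2,\ 2\cosh t-2\}$ and $|\sinh(\kappa t)\sinh t|\lesssim\cosh(\kappa t)(\cosh t-1)$. Hence $(|x||y|)^{-n}|\partial_t\Phi(t,qc)|\lesssim k_1+k_2$, uniformly in $q$. Let $q\to1$ in \eqref{abel} by dominated convergence, and use \eqref{identity} and \eqref{mult}.
\end{proof}

The next lemma removes the factor $\xi^2$ at a logarithmic price.

\begin{lemma}\label{lem-1d}
Let $\nu$ be a nonzero nonnegative measure on $\R$ such that $u=\int e^td\nu$ and $w=\int e^{-t}d\nu$ are finite. Then
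\[
\int_\R\nu([t,t+1])^2dt\lesssim\log^2(e+u)\int_{-1}^1\xi^2|\widehat\nu|^2d\xi+w .
\]
\end{lemma}
\begin{proof}
Put $A^2=\int_{-1}^1|\widehat\nu|^2d\xi<\infty$. Since $(1-|t|)_+\lesssim\big(\frac{\sin(t/2)}{t/2}\big)^2=\int(1-|\xi|)_+e^{i\xi t}d\xi$, we have
\begin{equation}\label{fejer}
\int\nu([t,t+1])^2dt=\iint(1-|t-t'|)_+\,d\nu^{\otimes2}\lesssim A^2 .
\end{equation}
Let $R=\log(e+u)$ and $t_0=-\frac12\log w$. Then
\[
\nu((-\infty,t_0])\le e^{t_0}w=\sqrt w,\qquad\nu([t_0+R,\infty))\le e^{-t_0-R}u\le\sqrt w .
\]
By \eqref{fejer} and the Cauchy--Schwarz inequality, $\nu([t_0,t_0+R])\lesssim\sqrt R\,A$. So $\nu(\R)^2\le C(RA^2+w)$ for some absolute $C\ge1$. Splitting the frequencies at $\delta=1/(4CR)$, we find
\[
A^2\le2\delta\,\nu(\R)^2+\delta^{-2}\int_{-1}^1\xi^2|\widehat\nu|^2d\xi\le\frac{A^2+w}2+16C^2R^2\int_{-1}^1\xi^2|\widehat\nu|^2d\xi .
\]
Absorb $A^2/2$ and use \eqref{fejer}.
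\end{proof}

\begin{proposition}\label{prp-wolff}
Assume (A1). For all $\rho\in\cP(\T)$,
\[
\cW(\rho)\lesssim(Z+D)(\rho)\,\log^2(e+\cF(\rho)).
\]
\end{proposition}
\begin{proof}
Assume that the right side is finite, and let $\bar u=|\cdot|^{-s}*\rho$ on $\T$. Since $s\le2$ and $d\ge3$, Hardy's inequality applied to $\sqrt\rho$ gives
\begin{equation}\label{hardy}
\sup_z\bar u(z)\lesssim\sup_z\int|x-z|^{-2}\rho(x)\,dx\lesssim1+\cF(\rho).
\end{equation}
Since $2s\le s+2$, Jensen's inequality gives $\int\bar u^2d\rho\lesssim Z(\rho)$.

Cover $\T$ by finitely many balls of radius $1/32$, and let $B$ be one of them. Take a smooth $0\le\psi\le1$ that equals $1$ on $2B$ and is supported in $3B$. Regard $\mu=\psi\rho$ as a measure on $\R^d$. In the notation of Lemma \ref{lem-positive}, we have $u\le\bar u$ on $3B$ and $\int w\,d\mu\le Z(\rho)$. Thus $\int uw\,d\mu<\infty$.

The function $V-sK$ is bounded on $B(0,3/16)$, and $\psi$ is Lipschitz. Therefore
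\[
|sK*\mu-\psi\,V*\rho|\lesssim1+\bar u\qquad\mu\text{-a.e.},
\]
and $\int|K*\mu|^2d\mu\lesssim(Z+D)(\rho)$. Moreover,
\[
e^{-nt}\mu(B(z,e^t))\le\sum_{j\ge0}e^{-nj}\,\nu_z([t-j-1,t-j]).
\]
Apply Minkowski's inequality in $L^2(dt)$, and then Lemma \ref{lem-1d}, noting that $\int e^td\nu_z=u(z)$ and $\int e^{-t}d\nu_z=w(z)$. Integrating in $z$ and using \eqref{hardy} and Lemma \ref{lem-positive}, we get
\[
\int\!\!\int_0^\infty\Big(\frac{\mu(B(z,r))}{r^n}\Big)^2\frac{dr}r\,d\mu(z)\lesssim(Z+D)(\rho)\log^2(e+\cF(\rho)).
\]
Since $\mu=\rho$ on $2B$, summing over the cover bounds $\cW_{1/32}(\rho)$. Larger radii contribute $O(1)$.
\end{proof}

\subsection{Truncation in time}
\begin{proposition}\label{prp-trunc}
Assume (A1), and let $(\rho,b)$ be a weak solution. There are decreasing Borel sets $O^k\subset[0,T]$ with $|O^k|\to0$, and weak solutions $(\rho^k,b^k)$ equal to $(\rho,b)$ at all times outside $O^k$, such that $\sup_t\cW(\rho^k_t)<\infty$ for each $k$, $\rho^k\to\rho$ in $\cC$, and
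\begin{equation}\label{small}
\int_{O^k}\Big((Z+D)(\rho^k_t)+\int|b^k_t|^2d\rho^k_t\Big)dt\to0 .
\end{equation}
In particular, $\|b^k\|_{\rho^k}\to\|b\|_\rho$.
\end{proposition}
\begin{proof}
\emph{Step 1. Good times.} Take $L$ from Lemma \ref{lem-fisher}. Let $m(t)$ be the supremum of the averages of $\sqrt L$ over the closed subintervals of $[0,T]$ that contain $t$. The set $O_M=\{m>M\}$ is relatively open, and $m\in L^2(0,T)$ by the Hardy--Littlewood theorem. Thus $\sum_{j\ge1}4^j|O_{2^j}|<\infty$. Since $\sum1/j=\infty$, there is a sequence $M_k\uparrow\infty$ with
\begin{equation}\label{pigeon}
M_k^2(\log M_k)\,|O_{M_k}|\to0 .
\end{equation}
Set $O^k=O_{M_k}$ and write $M=M_k$. We may assume that $M\ge3$, $|O_M|<T$ and $(Z+\cW)(\rho_0)\le M^2$.

If $t\notin O_M$, then there are times $t'$ arbitrarily close to $t$ with $L(t')\le M^2$. By lower semicontinuity (Lemma \ref{lem-lsc}) and Proposition \ref{prp-wolff},
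\begin{equation}\label{good}
(\cF+Z+D)(\rho_t)\le M^2,\qquad\cW(\rho_t)\lesssim M^2\log^2M\qquad(t\notin O_M).
\end{equation}
At such a time, the constant path $\rho_t$ solves the equation with control $\sigma\nabla\log\rho_t-V*\rho_t$. We call this \emph{waiting at $\rho_t$}. While waiting, the integrand in \eqref{small} is $O(M^2)$.

\emph{Step 2. Bad intervals.} Consider a component of $O_M$ with endpoints $t_0<t_1$. If $t_1\in O_M$, then $t_1=T$ and $t_0\notin O_M$, and we wait at $\rho_{t_0}$ until time $T$.

Otherwise $t_1\notin O_M$, so the definition of $m$ gives
\[
W_2(\rho_{t_0},\rho_{t_1})\le M(t_1-t_0).
\]
Also, either $t_0\notin O_M$ or $t_0=0$, so the bounds on $Z$ and $\cW$ in \eqref{good} hold at both endpoints. Join $\rho_{t_0}$ to $\rho_{t_1}$ by the curve of Lemma \ref{lem-connect} in time
\[
\tau=(t_1-t_0)/\log M,
\]
with control $\beta-V*\nu$. Then wait at $\rho_{t_1}$ until time $t_1$. By Lemmas \ref{lem-connect} and \ref{lem-conv}(ii), both $\cW(\nu_t)$ and the integrand in \eqref{small} are $O(M^2\log^2M)$ along the connecting curve. The component therefore contributes to \eqref{small} at most a constant times
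\[
\tau M^2\log^2M+(t_1-t_0)M^2\lesssim(t_1-t_0)M^2\log M .
\]
This defines $(\rho^k,b^k)$, with $\sup_t\cW(\rho_t^k)\lesssim M^2\log^2M$. Summing over the components and using \eqref{pigeon} proves \eqref{small}.

\emph{Step 3. The equation and convergence.} Put $\beta^k=V*\rho^k+b^k$, and now let $\beta=V*\rho+b$. By \eqref{small}, the norms $\|\beta^k\|_{\rho^k}$ are bounded. On each component that does not contain $T$, the curves $\rho^k$ and $\rho$ have the same endpoints. So the time integral in \eqref{weak} over that component is the same for both. The sum over components converges absolutely, which gives \eqref{weak} for $\rho^k$ at every $t$. In particular, $\rho^k\in\cC$. Finally, for smooth $\phi$,
\[
\sup_t\Big|\int\phi\,d(\rho_t^k-\rho_t)\Big|\le C_\phi\Big(|O^k|+|O^k|^{1/2}\big(\|\beta^k\|_{\rho^k}+\|\beta\|_\rho\big)\Big)\to0 .
\]
As $\T$ is compact, $\rho^k\to\rho$ in $\cC$.
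\end{proof}

\subsection{Stability under mollification}
\begin{proposition}\label{prp-moll}
Let $(\rho,b)$ be a weak solution with $\int_0^T\cW(\rho_t)\,dt<\infty$. There are weak solutions $(\rho^\varepsilon,b^\varepsilon)$ with bounded densities such that $\rho^\varepsilon\to\rho$ in $\cC$ and $\limsup_{\varepsilon\to0}\|b^\varepsilon\|_{\rho^\varepsilon}\le\|b\|_\rho$.
\end{proposition}
\begin{proof}
Set $\rho_t^\varepsilon=P_{\sigma t}\rho_0$ for $t\le\varepsilon$, and $\rho^\varepsilon_{t+\varepsilon}=P_{\sigma\varepsilon}\rho_t$ for $0\le t\le T-\varepsilon$. These densities are bounded, and $\rho^\varepsilon\to\rho$ in $\cC$. On $[0,\varepsilon]$ take $b^\varepsilon=-V*\rho^\varepsilon$, which is bounded by $\|V\|_1\|\rho_0\|_\infty$.

For later times, let $X,Y$ be as in Lemma \ref{lem-conv}(iii), with $\mu=\rho_t$ and $h=\sigma\varepsilon$. Applying $P_h$ to \eqref{skel} shows that the equation holds with
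\[
b^\varepsilon_{t+\varepsilon}(Y)=\E\big[\,b_t(X)+(V*\rho_t)(X)-(V*P_h\rho_t)(Y)\,\big|\,Y\big].
\]
By Jensen's inequality and Lemma \ref{lem-conv}(iii),
\[
\limsup_{\varepsilon\to0}\|b^\varepsilon\|_{\rho^\varepsilon}\le\|b\|_\rho+C\Big(\int_0^T\cW_{8\delta}(\rho_t)\,dt\Big)^{1/2}.
\]
The last term vanishes as $\delta\to0$, by dominated convergence.
\end{proof}

Theorem \ref{thm-approx} follows by applying Proposition \ref{prp-moll} to each solution from Proposition \ref{prp-trunc} and taking a diagonal sequence.

\section{Large deviations}\label{sec-ld}
\subsection{Preliminaries on large deviations}
The system \eqref{ips} is well posed and has no collisions \cite[Section 2]{HC23}. We use the following result.

\begin{theorem}[Hess-Childs {\cite[Theorem 1.3, Remarks 1.4 and 1.5]{HC23}}]\label{thm-HC}
Let $d\ge3$ and $0<s<d-2$, and assume (A2). There is a function $J:\cC\to[0,\infty]$ with compact sublevel sets and the following properties.
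\begin{enumerate}
\item[(i)] For closed $F\subset\cC$, $\limsup_N\frac1N\log\PP(\mu^N\in F)\le-\inf_FJ$.
\item[(ii)] If $J(\rho)<\infty$, then $\sup_tE(\rho_t)<\infty$, and $\rho$ solves \eqref{skel} in distributions for some $b$ with $\frac1{4\sigma}\|b\|^2_\rho\le J(\rho)$. Here $\rho\,V*\rho$ denotes the distribution $\phi\mapsto\frac12\iint(\phi(x)-\phi(y))\cdot V(x-y)\,d\rho^{\otimes2}$.
\item[(iii)] If $(\rho,b)$ solves \eqref{skel} and $\rho\in\cC\cap L^\infty([0,T]\times\T)$, then for every open $U\ni\rho$,
\[
\liminf_N\frac1N\log\PP(\mu^N\in U)\ge-\frac1{4\sigma}\|b\|_\rho^2 .
\]
\end{enumerate}
\end{theorem}

Item (iii) is a special case of the lower bound in \cite{HC23}, since bounded densities satisfy \eqref{classA} and have bounded $E$ and $Z$. When $Z(\rho_t)<\infty$, the distribution in (ii) is the ordinary product. Hence
\begin{equation}\label{IJ}
I(\rho)\le J(\rho)\qquad\text{whenever }\int_0^T(Z+D)(\rho_t)\,dt<\infty .
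\end{equation}

\subsection{Statement of the main result}
\begin{theorem}\label{thm-ldp}
Assume (A1) and (A2). The function $I$ in \eqref{rate} has compact sublevel sets, and for every Borel set $A\subset\cC$,
\[
-\inf_{A^\circ}I\le\liminf_{N\to\infty}\frac1N\log\PP(\mu^N\in A)\le\limsup_{N\to\infty}\frac1N\log\PP(\mu^N\in A)\le-\inf_{\overline A}I .
\]
\end{theorem}

\section{Proof of the large deviation principle}\label{sec-proof}
We first show that paths with infinite dissipation are superexponentially unlikely. The argument is the energy estimate of \cite{HC23}, in which we keep the force term.

\begin{lemma}\label{lem-exp}
Assume (A2). If $\rho\in\cC$ and $\int_0^T(Z+D)(\rho_t)\,dt=\infty$, then for each $a>0$ there is an open $U\ni\rho$ such that
\begin{equation}\label{local}
\limsup_N\frac1N\log\PP(\mu^N\in U)\le-a .
\end{equation}
\end{lemma}
\begin{proof}
Let $H_t=N^{-2}\sum_{i\ne j}G(X_i(t)-X_j(t))$. By It\^o's formula,
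\[
\mathcal M_t=H_t-H_0+2\int_0^tD^\circ(\mu^N_r)\,dr-2\sigma\int_0^t\!\!\iint_{x\ne y}\Delta G(x-y)\,d(\mu_r^N)^{\otimes2}\,dr
\]
is a continuous local martingale with quadratic variation $\frac{8\sigma}N\int_0^tD^\circ(\mu_r^N)\,dr$. The stochastic exponential of $\frac N{4\sigma}\mathcal M$ is a supermartingale, so
\[
\E\exp\Big[\frac N{4\sigma}\Big(\mathcal M_T-\int_0^TD^\circ(\mu^N_t)\,dt\Big)\Big]\le1 .
\]
The potential $G$ is bounded below. By (A2) and the boundedness of $G*\rho_0$, the energy $H_0$ is bounded in $N$. Set $S_N=\int_0^T(Z^\circ+D^\circ)(\mu_t^N)\,dt$. By \eqref{kernel}, there are $c,C>0$ independent of $N$ with $\E e^{cNS_N}\le e^{CN}$.

Choose $R$ with $cR\ge a+C$. There are an open $U\ni\rho$ and $N_0$ such that $\mu^N\in U$ implies $S_N>R$ for $N\ge N_0$. Indeed, otherwise there would be empirical paths converging to $\rho$, with $N\to\infty$ and $S_N\le R$. Lemma \ref{lem-lsc} and Fatou's lemma would then give $\int_0^T(Z+D)(\rho_t)\,dt\le R$. Now \eqref{local} follows from Markov's inequality.
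\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ldp}]
\emph{Lower bound.} Let $U$ be open, and let $(\rho,b)$ be a weak solution with $\rho\in U$. The bounded solutions $\rho^k$ of Theorem \ref{thm-approx} lie in $U$ for large $k$. By Theorem \ref{thm-HC}(iii),
\[
\liminf_N\frac1N\log\PP(\mu^N\in U)\ge-\frac1{4\sigma}\limsup_k\|b^k\|^2_{\rho^k}\ge-\frac1{4\sigma}\|b\|_\rho^2 .
\]
Optimizing over $(\rho,b)$ gives the lower bound.

\emph{Upper bound.} For every $\rho$ and every $a<I(\rho)$, there is an open $U\ni\rho$ satisfying \eqref{local}. If the dissipation of $\rho$ is infinite, this is Lemma \ref{lem-exp}. If it is finite, then $J(\rho)>a$ by \eqref{IJ}. So $J>a$ on a closed ball around $\rho$, and Theorem \ref{thm-HC}(i) applies.

Now let $F$ be closed and $a<\inf_FI$. Cover the compact set $F\cap\{J\le a\}$ by finitely many open sets satisfying \eqref{local}. The rest of $F$ is closed and lies in $\{J>a\}$, so Theorem \ref{thm-HC}(i) applies to it. Hence $\limsup_N\frac1N\log\PP(\mu^N\in F)\le-a$.

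\emph{Sublevel sets.} If an open set $U$ satisfies \eqref{local}, then the lower bound forces $I\ge a$ on $U$. Such a neighbourhood of $\rho$ exists whenever $a<I(\rho)$, so $I$ is lower semicontinuous. It also exists whenever $a<J(\rho)$, so $I\ge J$. The sublevel sets of $I$ are therefore closed subsets of compact sets.
\end{proof}

\begin{remark}\label{rem-final}
\normalfont The proof shows that $I=J$ on paths of finite dissipation. We do not decide whether $J$ can be finite on other paths. For $2<s<d-2$, the same proof gives the upper bound with rate $I$, and Proposition \ref{prp-moll} gives the matching lower bound at every path with $\int_0^T\cW(\rho_t)\,dt<\infty$. The only missing ingredient in that range is a substitute for Proposition \ref{prp-wolff}.
\end{remark}

\section{Application to the energy equality}\label{sec-energy}
\begin{proof}[Proof of Theorem \ref{thm-energy}]
Write $\mathcal Z(\mu)=-\iint\Delta G(x-y)\,d\mu^{\otimes2}$, so that $|\mathcal Z|\lesssim Z$. First suppose that $\int_0^T\cW(\rho_t)\,dt<\infty$. Apply $P_h$ to \eqref{skel} and test with $2G*P_h\rho$. With $\beta=V*\rho+b$, this gives
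\[
E(P_h\rho_t)-E(P_h\rho_0)=-2\sigma\int_0^t\mathcal Z(P_h\rho_r)\,dr-2\int_0^t\E\big[\beta_r(X)\cdot(V*P_h\rho_r)(Y)\big]dr,
\]
where $X,Y$ are as in Lemma \ref{lem-conv}(iii) with $\mu=\rho_r$. Let $h\to0$ at a time $t$ with $Z(\rho_t)<\infty$. The terms containing $E$ and $\mathcal Z$ converge by \eqref{heat} and dominated convergence. The last term converges by Lemma \ref{lem-conv}(iii). This proves the equality for such solutions.

For a general weak solution, take $(\rho^k,b^k)$ and $O^k$ from Proposition \ref{prp-trunc}. Almost every $t$ satisfies $Z(\rho_t)<\infty$ and lies outside $O^k$ for all large $k$. For such $t$ and $k$ we have $\rho_t^k=\rho_t$, and the equality holds for $(\rho^k,b^k)$. Its integrands agree with those of $(\rho,b)$ outside $O^k$. The integrals over $O^k$ tend to zero, by \eqref{small} for $(\rho^k,b^k)$ and by integrability for $(\rho,b)$. Letting $k\to\infty$ completes the proof.
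\end{proof}

\end{document}
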